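\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[T1]{fontenc}

\newcommand{\G}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{hyp}{Hypothesis}

\title[A short proof of unitriangularity for exceptional groups]
{A short proof of unitriangularity for the unipotent $\ell$-blocks
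of simple adjoint exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roth proved that the unipotent $\ell$-blocks of a simple adjoint exceptional
group in good characteristic have a unitriangular decomposition matrix when
$\ell$ is bad. We give a shorter proof. The Kawanaka characters are decomposed
by a twisting argument based on the Deligne--Lusztig character formula, and one
count over all bad primes replaces the analysis of the $\ell$-special classes.
\end{abstract}

\maketitle
\tableofcontents

A unitriangular decomposition matrix allows one to label the irreducible Brauer
characters of a finite group by ordinary characters. Geck conjectured in his
thesis that finite groups of Lie type have such matrices in non-defining
characteristic $\ell$. For the unipotent blocks of groups defined in good
characteristic, Brunat--Dudas--Taylor \cite[Thm.~A]{BDT} proved this when $\ell$
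is good and satisfies a condition involving the centre. Classical groups with
connected centre had been treated for $\ell=2$ by Geck \cite{Ge94}. Roth
\cite{Ro} then settled the bad primes for the adjoint exceptional groups.

\begin{thm*}[Roth]
Let $\G$ be a simple adjoint algebraic group of exceptional type in good
characteristic $p>0$, let $F$ be a Frobenius endomorphism of $\G$, and let $\ell$
be a bad prime for $\G$. For a suitable ordering of its rows and columns, the
decomposition matrix of the unipotent $\ell$-blocks of $\G^F$ is lower
unitriangular.
\end{thm*}

The purpose of this paper is to give a short proof of this theorem.

\subsubsection*{On the methods}
We keep the framework of \cite{BDT,Ro}. The generalised Gelfand--Graev
character $\gamma_u$ is cut into pieces by a group of semisimple elements
centralising $u$, following Kawanaka \cite{Ka}. Projective characters of that
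group then give projective characters of $\G^F$, as suggested in
\cite[\S1.6]{BDT} and carried out in \cite{Ro}.

The difficulty is to decompose these pieces. Roth's proof, the only earlier one
we know of, starts from the solution of Kawanaka's conjecture in \cite{BDT}. That
solution needs admissible coverings and Lusztig's theorem on the restriction of
unipotent character sheaves to conjugacy classes. Roth then proves a restriction
formula for principal series character sheaves, and uses computer calculations
both to apply it and to sort the $\ell$-special classes. We use none of these
ingredients. Two arguments take their place.

The first concerns the trace of a semisimple element $a$ on a multiplicity space
of $\gamma_u$. For a uniform character, this trace changes only by a non-zero
factor when $u$ is replaced by its twist $u'$ by $a$. Take for the character the
part of $\gamma_u$ lying in one family. If $u'$ is not rationally conjugate to
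$u$, this part is disjoint from $\gamma_{u'}$, so the trace is zero. One further
linear relation is needed for the double transpositions in $S_4$ and $S_5$.
Unipotent and non-unipotent families are treated together.

The second is a count. We do not determine which class contributes for which
prime. Each bad prime gives an inequality, and the sum of these inequalities
turns out to be an equality.

Several ideas are borrowed. The invariance of Deligne--Lusztig characters under
twisting is familiar from the work of Asai and Digne--Michel on Shintani descent
\cite{DM}, which is also the setting of \cite{Ka}. Our trace formula is a standard
computation with coprime actions, close to those of \cite[\S7]{BDT}. A comparison
of sums of squares like the one in Proposition~\ref{prop_kaw} is used in
\cite{Ro}.

The results we quote all predate \cite{BDT}, and underlie Roth's proof as well.
They are Lusztig's theory of families, the number of unipotent Brauer characters,
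and the results of Lusztig, Geck--H\'ezard and Taylor on generalised
Gelfand--Graev characters. The last of these rest on character sheaves, but they
concern only unipotently supported functions.

\subsection*{Notation}
Throughout, $\G$, $F$ and $p$ are as in the theorem, $F$ defines an
$\mathbb{F}_q$-structure, $G=\G^F$, and $W$ is the Weyl group. The dual group
$\G^*$ is simply connected. We write $F$ for its Frobenius map too, and $W_s$ for
the Weyl group of the centraliser of a semisimple element $s\in\G^*$. We denote
Alvis--Curtis duality by $D_G$, and the unipotent almost character attached to
$E\in\irr(W)$ by $R_E$. A class function is \textbf{uniform} if it is a linear
combination of Deligne--Lusztig characters. Conjugacy in a symmetric group is
written $x\sim y$.

\section{Counting families and Brauer characters}

\subsection{Families of ordinary characters}\label{ss_fam}
We recall what we need from \cite[4.23, Ch.~13]{Lu84}. Let $s\in\G^{*F}$ be
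semisimple and let $E$ be an $F$-stable special character of $W_s$. Lusztig
attaches to $(s,E)$ a finite group $\Omega$, a subset of the series $\Ee(G,s)$,
and the unipotent class $\Cc$ of $\G$ such that $j_{W_s}^W(E)$ has Springer
correspondent $(\Cc,1)$. The irreducible characters $\pm D_G(\rho)$, for $\rho$ in
that subset, form a set $\Ff\subseteq\Ee(G,s)$. We call $\Ff$ a \textbf{family}
with group $\Omega$ and class $\Cc$. It is \textbf{unipotent} if $s=1$.

The orthogonal projection $\pr$ onto the span of $\Ff$ preserves uniform
functions. If $s=1$, the uniform functions in this span have the orthonormal basis
$D_G(R_{E'})$, with $E'$ in the family of $E$ in $\irr(W)$. If $\Omega=1$, then
$|\Ff|=1$. If $|\Omega|=2$, then $\Ff$ has four elements, and some combination of
them with all coefficients $\pm1$ is orthogonal to the uniform functions.

Let $A=A_\Cc$ be the component group of the centraliser of an element of $\Cc$.
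The following facts are contained in \cite[13.1]{Lu84} and the tables of
\cite[Ch.~13]{Ca}.
\begin{enumerate}
\item[(T1)] Every unipotent class is $F$-stable, and $A\cong S_n$ with $n\le5$.
We have $n\geq4$ only for the distinguished classes $F_4(a_3)$ and $E_8(a_7)$.
\item[(T2)] Each pair $(\Cc,\psi)$ with $\psi\in\irr(A)$ is the Springer
correspondent of some $E_\psi\in\irr(W)$, except for $\psi=\sgn$ and
$\Cc=G_2(a_1)$, $F_4(a_3)$, $E_8(a_7)$. These three pairs are cuspidal, and each of
the three classes belongs to a unipotent family with $\Omega=A\cong S_n$, $n\ge3$.
\item[(T3)] The unipotent families correspond bijectively to the special classes.
For such a family, $\Omega$ is a quotient of $A$: either $\Omega=A$, or
$(A,\Omega)$ is $(S_2,1)$ or $(S_3,S_2)$. The character $E_\psi$ lies in the family
of $E$ if and only if $\psi$ factors through $\Omega$. The other members of the
family of $E$ correspond to classes of smaller dimension than $\Cc$.
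\end{enumerate}

\subsection{Deficient classes}

\begin{dfn}
A family is \textbf{full} if $|\Omega|=|A_\Cc|$. A unipotent class is
\textbf{deficient} if it is not the class of a full unipotent family.
\end{dfn}

A full family with deficient class has $\Omega\cong A\cong S_n$ with $n\le3$. Such
families come from the following theorem, which was also proved by H\'ezard (see
\cite[\S2]{GH08}).

\begin{thm}[{\cite[1.5, 1.9]{Lu09}}]\label{thm_max}
For every unipotent class $\Cc$ there are a maximal proper subset $J$ of the
extended Dynkin diagram of $\G^*$ and a special character $E$ of $W_J$ such that
$j_{W_J}^W(E)$ corresponds to $(\Cc,1)$ and the group attached to $E$ has order
$|A_\Cc|$.
\end{thm}

We need a rational form of this statement, with $s$ of prime power order.

\begin{lem}\label{lem_exist}
Let $\Cc$ be deficient. With at most one exception, which is a non-special class of
$E_8$ with $A_\Cc=1$, there are a bad prime $r(\Cc)$ and a full family $\Ff_\Cc$
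with class $\Cc$ for which $s$ is an isolated $r(\Cc)$-element. In type $E_8$ we
can take $r(\Cc)=2$ for $E_7(a_5)$, and $r(\Cc)=3$ for one of the two non-special
classes with $A_\Cc\cong S_2$.
\end{lem}

\begin{proof}
Take $(J,E)$ as in Theorem~\ref{thm_max}. Suppose first that $J$ has type
\begin{equation}\label{eq_list}
3A_2\text{ in }E_6,\qquad 2A_3+A_1\text{ in }E_7,\qquad
2A_4\text{ or }A_5+A_2+A_1\text{ in }E_8.
\end{equation}
Then $W_J$ is a product of symmetric groups, so $A_\Cc=1$. If $E\neq\sgn$, then $E$
is $j$-induced from a subset $J'\subset J$ with one node fewer. By transitivity of
$j$-induction we may replace $J$ by the other maximal subset containing $J'$. This
subset is not in \eqref{eq_list}, unless $J'$ has type $A_4+A_2+A_1$ in $E_8$. In
that case $W_{J'}$ is conjugate to a parabolic subgroup of $W$, so $\Cc$ is special
with $A_\Cc=1$, and is not deficient. We may therefore assume that $E=\sgn$
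whenever $J$ is in \eqref{eq_list}. The class given by $(A_5+A_2+A_1,\sgn)$ is our
possible exception.

In all other cases, the coefficient in the highest root of the node missing from
$J$ is a power of a bad prime $r$. It is not $1$, as $\Cc$ is deficient. Hence
$W_J=W_s$ for an isolated $r$-element $s$. If $J$ has type $D_8$ or $D_6+A_1$, we
can take for $s$ an involution of a split maximal torus; then $F$ fixes $s$ and
acts trivially on $W_s$.

For the remaining types, recall that the isolated classes of $\G^*$ are indexed by
the nodes of the extended diagram. Several nodes give the same type only for
$A_5+A_1$ in $E_6$ and $A_5+A_2$ in $E_7$, and there the classes differ by central
elements of order prime to $r$. So the class of the $r$-element $s$ is determined
by the type of $J$. It is thus $F$-stable, and we may take $s\in\G^{*F}$. If $J$ is
in \eqref{eq_list}, then $F$ fixes $E=\sgn$. If not, $F$ acts on each irreducible
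factor of $W_s$ by an inner automorphism, and again fixes $E$.

For the last assertion we use the two families of \cite[\S5]{Ro}. The special
characters $\phi_{315,16}\boxtimes\sgn$ of $E_7+A_1$ and
$\phi_{30,15}\boxtimes\sgn$ of $E_6+A_2$ have groups $S_3$ and $S_2$, and
$b$-invariants $17$ and $18$. Their classes have dimension $240-2b$. The only class
of dimension $206$ is $E_7(a_5)$, for which $A_\Cc\cong S_3$. Those of dimension
$204$ are the two non-special classes with $A_\Cc\cong S_2$.
\end{proof}

\subsection{Brauer characters and basic sets}
By Brou\'e--Michel \cite{BM}, the irreducible characters in the unipotent
$\ell$-blocks are those of the series $\Ee(G,s)$ with $s$ an $\ell$-element. Let
$n_\ell$ be the number of irreducible Brauer characters in these blocks.

\begin{thm}[{Geck--Hiss \cite[\S6]{GH97}; see also \cite[Thm.~3.16]{Ch}}]
\label{thm_count}
For $\ell$ bad, $n_\ell$ has the value given in Table~\ref{tab_groups}.
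\end{thm}

We shall conclude by means of Geck's criterion \cite[Lem.~2.6]{Ge94}.

\begin{lem}\label{lem_crit}
Let $\rho_1,\dots,\rho_m$ be irreducible characters in the unipotent $\ell$-blocks,
and let $P_1,\dots,P_m$ be projective characters of $G$. Suppose that
$M=(\langle\rho_i,P_j\rangle)$ is lower unitriangular. Then $m\le n_\ell$. If
$m=n_\ell$, the rows $\rho_1,\dots,\rho_m$ of the decomposition matrix form a lower
unitriangular matrix for a suitable order of the columns.
\end{lem}

\begin{proof}
We have $M=DX$, where $D$ consists of these rows and $X$ has non-negative integer
entries. Comparing ranks gives $m\le n_\ell$. If $m=n_\ell$, then $X$ is invertible,
so the Brauer characters can be ordered with all $X_{jj}\ge1$. Then
$0\le D_{ij}\le M_{ij}$, and $\det D\ne0$ gives the claim.
\end{proof}

\section{Generalised Gelfand--Graev characters}

\subsection{Definition and known properties}\label{ss_ggg}
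We follow \cite{Ta} and the conventions of \cite[\S6]{BDT}. The construction uses a
suitable Springer isomorphism $\Psi$, an invariant form $\kappa$ on the Lie algebra
and a non-trivial additive character $\chi$ of $\mathbb{F}_q$. Let $u\in G$ be
unipotent and let $\lambda$ be an $F$-stable cocharacter associated with $u$. Let
$\U_\lambda(-i)$ be generated by the root subgroups of $\lambda$-weight at most
$-i$, and put
\[
V=\U_\lambda(-1)^F,\qquad Z=\U_\lambda(-2)^F,\qquad
\eta(z)=\chi\bigl(\kappa(\Psi(u),\Psi(z))\bigr)\quad(z\in Z).
\]
Then $\eta$ is a $V$-invariant linear character of $Z$. There is exactly one
$\xi\in\irr(V)$ above $\eta$, and $\xi(1)^2=|V:Z|$. The \textbf{generalised
Gelfand--Graev character} $\gamma_u=\Ind_V^G(\xi)$ depends only on the $G$-class of
$u$. The stabiliser $C_\G(u,\lambda)$ of $u$ and $\lambda$ is a reductive complement
to the unipotent radical of $C_\G(u)$.

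In a class $\Cc$, choose such a pair $(u_1,\lambda_1)$ for which $F$ acts trivially
on the component group $A$. This is possible by (T1). For $x\in A$, choose a
representative $\dot x\in C_\G(u_1,\lambda_1)$ and $g_x\in\G$ with
$g_x^{-1}F(g_x)=\dot x$. Let $(u_x,\lambda_x)$ be the conjugate of
$(u_1,\lambda_1)$ by $g_x$. This pair is $F$-stable, and the $G$-class of $u_x$
depends only on the class of $x$. For $\psi\in\irr(A)$ put
\[
\Gamma_\psi=\frac1{|A|}\sum_{x\in A}\psi(x)\gamma_{u_x},
\qquad\text{so that}\qquad
\gamma_{u_x}=\sum_{\psi\in\irr(A)}\psi(x)\Gamma_\psi .
\]

The next theorem collects the wave front set theorem and standard consequences of
Lusztig's formula for $\Gamma_\psi$; see \cite[7.5, 11.2]{Lu92} and
\cite[\S\S2--3]{Ge99}. These results, and those of \cite{GH08} below, were first
obtained for large $p$ and $q$. They hold for good $p$ by Taylor's work \cite{Ta}.

\begin{thm}[Lusztig, Taylor]\label{thm_lus}\leavevmode
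\begin{enumerate}[\upshape(a)]
\item Let $\Ff$ be a family with class $\Cc$. If $\gamma_v$ has a constituent in
$\Ff$, then $v$ lies in the closure of $\Cc$.
\item If $(\Cc,\psi)$ occurs in the Springer correspondence, then $\Gamma_\psi$ is
uniform. Otherwise it is orthogonal to all uniform functions.
\item Let $E'\in\irr(W)$ correspond to a class of dimension at most $\dim\Cc$. Then
$|\langle\Gamma_\psi,D_G(R_{E'})\rangle|$ is $1$ if $E'$ corresponds to
$(\Cc,\psi)$, and is $0$ otherwise.
\item If $(\Cc,\psi)$ is cuspidal, then $\langle\Gamma_\psi,\Gamma_\psi\rangle=1$.
\end{enumerate}
With the same definitions, {\upshape(b)} also holds for simple groups of type $B_4$
and $D_8$ in odd characteristic.
\end{thm}

\begin{thm}[{\cite[Prop.~4.3 with its proof, Rem.~4.4]{GH08}}]\label{thm_gh}
Let $\Ff$ be a full family with class $\Cc$, for which $s$ is isolated.
\begin{enumerate}[\upshape(a)]
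\item If $A$ is abelian, then $\sum_{x\in A}\langle\gamma_{u_x},\rho\rangle=1$ for
all $\rho\in\Ff$, and every $\gamma_{u_x}$ has a constituent in $\Ff$.
\item If $A\cong S_3$, then $\Ff$ can be indexed by the classes of pairs $(y,\phi)$,
with $y\in A$ and $\phi\in\irr(C_A(y))$, in such a way that the character indexed by
$(y,\phi)$ occurs in $\gamma_{u_x}$ with multiplicity $\phi(1)$ if $x\sim y$, and
does not occur otherwise.
\end{enumerate}
\end{thm}

\subsection{Projection to a family}

\begin{hyp}
Until the end of Section~\ref{sec_kaw}, $\Ff$ is a unipotent family or one of the
families $\Ff_\Cc$ of Lemma~\ref{lem_exist}. It has class $\Cc$ and group $\Omega$.
\end{hyp}

If $\Ff$ is full, we identify $\Omega$ with $A$. Otherwise the map $A\to\Omega$ of
(T3) splits, and we identify $\Omega$ with a complement to its kernel. For
$x\in\Omega$, let $\pi_x=\pr(\gamma_{u_x})$. This is a character of $G$.

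\begin{prop}\label{prop_gram}
Let $x,y\in\Omega$.
\begin{enumerate}[\upshape(a)]
\item The number $\langle\pi_x,\pi_y\rangle=\langle\pi_x,\gamma_{u_y}\rangle$ is
$|C_\Omega(x)|$ if $x\sim y$, and is $0$ otherwise.
\item The character $\pi_x$ agrees with a uniform function on the non-unipotent
elements of $G$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\Ff=\Ff_\Cc$. Then $\pi_x$ is uniform by (T2) and
Theorem~\ref{thm_lus}(b). Part (a) is immediate from Theorem~\ref{thm_gh} unless
$|A|=2$. In that case the two characters $\pi_x$ are non-zero, and their sum is the
sum of the four elements of $\Ff$. Each is orthogonal to a combination of these
elements with coefficients $\pm1$, so each has exactly two constituents.

Now let $\Ff$ be unipotent, and suppose that $E_\psi$ exists. By (T3) and
Theorem~\ref{thm_lus}(b),(c), the function $\pr(\Gamma_\psi)$ is $D_G(R_{E_\psi})$
times a scalar of modulus $1$ if $\psi$ factors through $\Omega$, and is zero
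otherwise. If $\Cc$ is not one of the three classes in (T2), then $\pi_x$ is
therefore uniform, and (a) is the column orthogonality relation of $\Omega$.

For those three classes, $\pr(\Gamma_{\sgn})$ is orthogonal to the uniform
functions, and its squared norm $c$ is at most $1$ by Theorem~\ref{thm_lus}(d). If
$y$ is a $3$-cycle, column orthogonality gives
$0\le\langle\pi_1,\pi_y\rangle=c-1$. Hence $c=1$, which proves (a) and shows that
$\pr(\Gamma_{\sgn})=\Gamma_{\sgn}$. Thus $\pi_x-\sgn(x)\Gamma_{\sgn}$ is uniform. As
$\Gamma_{\sgn}$ is unipotently supported, (b) follows.
\end{proof}

\section{Decomposing the Kawanaka characters}\label{sec_kaw}

\subsection{Traces on multiplicity spaces}
Let $u,\lambda,V,Z,\eta,\xi$ be as in \S\ref{ss_ggg}, and let $N$ be a $p'$-subgroup
of $C_\G(u,\lambda)^F$. As $V$ is a $p$-group, $\xi$ extends to a character
$\tilde\xi$ of $NV$ \cite[Cor.~8.16]{Is}. Let $L$ afford $\tilde\xi$, and let $M$
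afford a character $\rho$ of $G$. We write $\omega_\rho$ for the character of $N$ on
$\Hom_V(L,M)$. By Frobenius reciprocity, for every character $\Phi$ of $N=NV/V$,
\begin{equation}\label{eq_rec}
\omega_\rho(1)=\langle\rho,\gamma_u\rangle
\qquad\text{and}\qquad
\langle\rho,\Ind_{NV}^G(\tilde\xi\,\Phi)\rangle=\langle\omega_\rho,\Phi\rangle .
\end{equation}
We call $\Ind_{NV}^G(\tilde\xi\,\Phi)$ a \textbf{Kawanaka character}. For a
semisimple element $a\in C_\G(u,\lambda)^F$ and a class function $f$ on $G$, put
\[
\sigma_{u,\lambda}(a,f)=\frac1{|C_Z(a)|}\sum_{z\in C_Z(a)}f(az)\overline{\eta(z)}.
\]

\begin{lem}\label{lem_trace}
For $a\in N$ we have $\sigma_{u,\lambda}(a,\rho)=\tilde\xi(a)\,\omega_\rho(a)$ and
$\tilde\xi(a)\ne0$. In particular, if $\rho$ is a character with
$\langle\rho,\gamma_u\rangle=0$, then $\sigma_{u,\lambda}(a,\rho)=0$ for every
semisimple $a\in C_\G(u,\lambda)^F$.
\end{lem}

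\begin{proof}
The $\eta$-isotypic part of $M$ is the $NV$-module $L\otimes\Hom_V(L,M)$. Taking the
trace of $a$ gives
\[
\tilde\xi(a)\,\omega_\rho(a)=\frac1{|Z|}\sum_{z\in Z}\rho(az)\overline{\eta(z)}.
\]
As a function of $az$, the summand is invariant under conjugation by $Z$. By the
Schur--Zassenhaus theorem, the semisimple part of each element of $aZ$ is
$Z$-conjugate to $a$. There are $|Z:C_Z(a)|$ such conjugates, and the elements with
semisimple part $a$ form the set $aC_Z(a)$. This gives the formula.

A transversal of $Z$ in $V$ maps to a basis of $\End(L)$, and $a$ permutes the lines
spanned by these basis vectors. By coprimality, each $a$-stable coset of $Z$ has a
representative fixed by $a$. Hence $|\tilde\xi(a)|^2=|C_{V/Z}(a)|\neq0$. For the last
assertion, take $N=\langle a\rangle$.
\end{proof}

Let $\bH=C_\G^\circ(a)$. Define $f_a$ on $\bH^F$ by $f_a(z)=f(az)$ if $z$ is
unipotent, and $f_a(z)=0$ otherwise. If $f$ is uniform, the character formula
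\cite[Thm.~4.2]{DL} shows that $f_a$ is a linear combination of Green functions
$Q_\T^\bH$. In particular, $f_a$ is uniform.

\begin{lem}\label{lem_twist}
Let $h\in\bH$ satisfy $h^{-1}F(h)=a$, and let $(u',\lambda')$ be the conjugate of
$(u,\lambda)$ by $h$. Then $(u',\lambda')$ is $F$-stable and centralised by $a$, and
\[
\sigma_{u,\lambda}(a,f)=\sigma_{u',\lambda'}(a,f)\qquad\text{for every uniform }f.
\]
\end{lem}

\begin{proof}
The group $\bH$ contains $a$, the image of $\lambda$, and all unipotent elements
commuting with $a$. Since $a$ is central in $\bH$, conjugation by $h$ is an
automorphism of $\bH$ which fixes $a$ and commutes with $F$. So it carries $C_Z(a)$
and the restriction of $\eta$ to the corresponding objects for $(u',\lambda')$. It
remains to see that it fixes each $Q_\T^\bH$. The $F$-stable maximal torus $\T$ of
$\bH$ contains $a$, so $a=t^{-1}F(t)$ for some $t\in\T$. Then $ht^{-1}\in\bH^F$, and
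therefore $h\T h^{-1}$ is $\bH^F$-conjugate to $\T$.
\end{proof}

\subsection{Vanishing of the traces}
Fix $x\in\Omega$ and take $(u,\lambda)=(u_x,\lambda_x)$. Put
$\bM=C_\G(u,\lambda)$. For $a\in\bM$, let $\bar a\in A$ be the image of
$g_x^{-1}ag_x$. Choose an $F$-stable Borel subgroup of $\bM^\circ$ and an $F$-stable
maximal torus $\bS$ in it. Their common normaliser in $\bM$ maps onto $A$ with kernel
$\bS$. By Lang's theorem, its group of $F$-fixed points maps onto $C_A(x)$. We take
for $N$ the preimage of $C_\Omega(x)$ in this finite group. With $S=\bS^F$, we get an
exact sequence
\[
1\longrightarrow S\longrightarrow N\longrightarrow C_\Omega(x)\longrightarrow1 .
\]
Only bad primes divide $|A|$, so $N$ is a $p'$-group. We study its character
\[
\Theta=\omega_{\pi_x}=\sum_{\rho\in\Ff}\omega_\rho(1)\,\omega_\rho .
\]
By Proposition~\ref{prop_gram}(b), we may treat $\pi_x$ as a uniform function when
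evaluating it at elements with semisimple part $a\ne1$.

\begin{lem}\label{lem_van}
If $a\in N\setminus S$ and $\bar a$ is not a double transposition, then $\Theta(a)=0$.
\end{lem}

\begin{proof}
Let $h$ and $u'$ be as in Lemma~\ref{lem_twist}. Since
$(hg_x)^{-1}F(hg_x)=(g_x^{-1}ag_x)\dot x$, the element $u'$ is $G$-conjugate to
$u_{\bar ax}$. If $\bar ax\not\sim x$, then $\langle\pi_x,\gamma_{u'}\rangle=0$ by
Proposition~\ref{prop_gram}(a). The two preceding lemmas then give
\[
\tilde\xi(a)\,\Theta(a)=\sigma_{u,\lambda}(a,\pi_x)=\sigma_{u',\lambda'}(a,\pi_x)=0,
\]
so $\Theta(a)=0$. This covers all odd permutations $\bar a$.

Otherwise $\bar a$ is a $3$-cycle or a $5$-cycle in $S_n$, $n\le5$. Then
$x=\bar a^ky$, where $y^2=1$ and $y$ is disjoint from $\bar a$. If $\bar a^k=1$, then
$\bar ax\not\sim x$ and we are done. If not, choose $j$ prime to the order of $a$ with
$\bar a^j=\bar a^{-k}$. Then $\bar a^jx=y\not\sim x$, so $\Theta(a^j)=0$. Its Galois
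conjugate $\Theta(a)$ vanishes too.
\end{proof}

\subsection{The leftover case in $F_4$ and $E_8$}

\begin{lem}\label{lem_double}
If $a\in N$ and $\bar a$ is a double transposition, then $\Theta(a)=0$.
\end{lem}

\begin{proof}
Here $\Cc$ is $F_4(a_3)$ or $E_8(a_7)$, and $\Omega=A$. As $\Cc$ is distinguished,
$V=Z$, and we can identify $A$ with the finite subgroup $C_\G(u_1,\lambda_1)$ of $G$.
By the tables of \cite{So}, valid in good characteristic by \cite{MS}, the connected
group $\bH=C_\G(\bar a)$ has type $B_4$, respectively $D_8$. The class of $u_1$ in
$\bH$ has Jordan type $(5,3,1)$, respectively $(7,5,3,1)$. Its component group is
$\Delta=C_A(\bar a)$, which is dihedral of order $8$, and
$Z(\bH)=\langle\bar a\rangle$. Of the four linear characters of
$\Delta/\langle\bar a\rangle$, one gives a cuspidal pair \cite[\S13]{LuIC}. This
character $\varepsilon$ does not occur in the Springer correspondence of $\bH$.

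Changing $g_b$ only conjugates our data by an element of $G$. We may therefore choose
$g_b\in\bH$ for all $b\in\Delta$. Since $x\in\Delta$, we then have $a=\bar a$. Put
\[
\tau(b)=\sigma_{u_b,\lambda_b}(a,\pi_x)\qquad(b\in\Delta).
\]
The maps $\Psi$ and $\kappa$ restrict to $\bH$ and its Lie algebra, which are the
fixed points of $a$, and $\lambda_b$ is associated with $u_b$ in $\bH$. By Frobenius
reciprocity, $\tau(b)$ is thus the scalar product of the uniform function $(\pi_x)_a$
with the generalised Gelfand--Graev character of $\bH^F$ attached to $u_b$.
Theorem~\ref{thm_lus}(b) for $\bH$ gives
\begin{equation}\label{eq_rel}
\sum_{b\in\Delta}\varepsilon(b)\tau(b)=0 .
\end{equation}

By Lemma~\ref{lem_twist}, $\tau(ab)=\tau(b)$. By Lemma~\ref{lem_trace} and
Proposition~\ref{prop_gram}(a), $\tau(b)=0$ unless $b\sim x$. So $\tau$ can be
non-zero only on cosets of $\langle a\rangle$ whose two elements are both conjugate to
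$x$. Writing $a=(12)(34)$, the cosets are
\[
\{1,a\},\quad\{(12),(34)\},\quad\{(13)(24),(14)(23)\},\quad\{(1324),(1423)\},
\]
and at most one of them has this property. As $\varepsilon(a)=1$, relation
\eqref{eq_rel} forces $\tau=0$. In particular, $\tilde\xi(a)\Theta(a)=\tau(x)=0$.
\end{proof}

\subsection{The projective characters attached to a family}

\begin{prop}\label{prop_kaw}
For a suitable choice of $\tilde\xi$, the map $\rho\mapsto\omega_\rho$ is a bijection
from the set of irreducible constituents of $\pi_x$ to
$\irr(N/S)=\irr(C_\Omega(x))$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem_van} and~\ref{lem_double}, the non-zero character $\Theta$ vanishes
outside the abelian group $S$. Let $\theta$ be a linear constituent of $\Theta|_S$, and
let $I$ be the set of irreducible characters of $N$ above $\theta$. For $\phi\in I$,
\[
\langle\Theta,\phi\rangle=|N:S|^{-1}\langle\Theta|_S,\phi|_S\rangle>0 ,
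\]
so $\phi$ is a constituent of some $\omega_\rho$ with $\rho\in\Ff$. By
Proposition~\ref{prop_gram}(a),
\[
|N:S|=\sum_{\rho\in\Ff}\omega_\rho(1)^2
\ \ge\ \sum_{\phi\in I}\phi(1)^2
\ \ge\ \sum_{\phi\in I}\phi(1)\langle\phi|_S,\theta\rangle
=\Ind_S^N(\theta)(1)=|N:S| .
\]
Both inequalities are equalities. The first shows that the non-zero $\omega_\rho$ are
the elements of $I$, each occurring once. The second shows that $\theta$ is
$N$-invariant.

If $A$ is $S_4$ or $S_5$, then $S=1$. Otherwise $N/S\le S_3$ has cyclic Sylow
subgroups. In both cases $\theta$ extends to a linear character $\tilde\theta$ of $N$
\cite[Cor.~11.22, 11.31]{Is}. Replacing $\tilde\xi$ by $\tilde\xi\tilde\theta$
multiplies each $\omega_\rho$ by $\tilde\theta^{-1}$, and so replaces $I$ by
$\irr(N/S)$.
\end{proof}

Let $m_\ell(\Omega)$ be the sum, over representatives $x$ of the classes of $\Omega$,
of the number of $\ell$-regular classes of $C_\Omega(x)$. Its values are listed in
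Table~\ref{tab_m}.

\begin{prop}\label{prop_block}
Let $\ell\ne p$ be a prime and put $m=m_\ell(\Omega)$. There are
$\rho_1,\dots,\rho_m\in\Ff$ and projective characters $P_1,\dots,P_m$ of $G$ such that
$(\langle\rho_i,P_j\rangle)$ is lower unitriangular. Moreover, every irreducible
constituent of $P_j$ occurs in $\gamma_v$ for some $v\in\Cc^F$.
\end{prop}

\begin{proof}
Fix $x\in\Omega$. The group $Q=C_\Omega(x)$ is a direct product of symmetric groups
and groups of prime power order. Such groups have unitriangular decomposition
matrices: see \cite[Cor.~12.3]{Ja} for the former, while the latter are $\ell$-groups
or $\ell'$-groups. So we can list the irreducible Brauer characters
$\beta_1,\beta_2,\dots$ of $Q$ and choose $\phi_1,\phi_2,\dots\in\irr(Q)$ such that the
matrix $(d_{\phi_i,\beta_j})$ of decomposition numbers is lower unitriangular.

Choose $\tilde\xi$ as in Proposition~\ref{prop_kaw}, and let $\rho_{x,i}$ be the
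constituent of $\pi_x$ which corresponds to $\phi_i$. Let $\Phi_j$ be the projective
indecomposable character of $N$ belonging to the inflation of $\beta_j$. As $V$ is an
$\ell'$-group, $\Phi_j$ is also projective as a character of $NV$. Hence
$P_{x,j}=\Ind_{NV}^G(\tilde\xi\,\Phi_j)$ is projective. By \eqref{eq_rec}, all its
constituents occur in $\gamma_{u_x}$, and
\[
\langle\rho_{x,i},P_{x,j}\rangle=\langle\phi_i,\Phi_j\rangle=d_{\phi_i,\beta_j}.
\]
For $y\not\sim x$ we have $\langle\rho_{y,i},P_{x,j}\rangle=0$ by
Proposition~\ref{prop_gram}(a). Now let $x$ run over representatives of the classes of
$\Omega$.
\end{proof}

\section{Unitriangularity for the unipotent $\ell$-blocks}

\begin{proof}[Proof of the theorem]
We treat all bad primes of $\G$ at once. None of them is equal to $p$. For a bad prime
$\ell$, select the following families:
\begin{itemize}
\item the family $\Ff_\Cc$, for each deficient class $\Cc$ with $r(\Cc)=\ell$;
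\item the unipotent family of each special class not already used.
\end{itemize}
They lie in the unipotent $\ell$-blocks, and their classes are distinct. Order them by
increasing dimension of the class, and apply Proposition~\ref{prop_block} to each.

Suppose that a character in the family with class $\Cc$ occurs in a projective
character attached to a class $\Cc'\neq\Cc$. Then $\dim\Cc'<\dim\Cc$ by
Theorem~\ref{thm_lus}(a). So the whole matrix of scalar products is lower
unitriangular. By Lemma~\ref{lem_crit}, its size is at most $n_\ell$, and it suffices
to prove equality.

Let $e_\ell$ be the sum of the numbers $m_\ell(\Omega)$ over all unipotent families.
For a deficient class $\Cc$ with $r(\Cc)=\ell$, define
\[
\delta(\Cc)=
\begin{cases}
m_\ell(A_\Cc)-m_\ell(\Omega)&\text{if $\Cc$ has a unipotent family, with group $\Omega$,}\\
m_\ell(A_\Cc)&\text{if $\Cc$ is not special.}
\end{cases}
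\]
The matrix has size $e_\ell+\sum_{r(\Cc)=\ell}\delta(\Cc)$. Therefore
\begin{equation}\label{eq_ineq}
\sum_{r(\Cc)=\ell}\delta(\Cc)\ \le\ n_\ell-e_\ell
\qquad\text{for every bad prime }\ell.
\end{equation}

By (T3) and Table~\ref{tab_m}, we have $\delta(\Cc)\ge1$ whatever the prime $r(\Cc)$
is. Likewise $\delta(\Cc)\ge2$ if $\Cc$ is non-special with $A_\Cc\cong S_2$. In type
$E_8$, Lemma~\ref{lem_exist} omits at most one of the $21$ non-special classes with
$A_\Cc=1$. It also gives $\delta=4$ for one non-special class with $A_\Cc\cong S_2$,
and $\delta=6$ for $E_7(a_5)$. With the numbers of classes in Table~\ref{tab_groups},
we obtain these lower bounds for $\sum_\Cc\delta(\Cc)$:
\[
\begin{array}{c|c|c|c|c}
G_2&F_4&E_6&E_7&E_8\\ \hline
2&2+3+2\cdot2=9&4&2+10=12&7+20+(2+4)+6=39
\end{array}
\]
In each type, the bound equals the number $\sum_\ell(n_\ell-e_\ell)$ in the last column
of Table~\ref{tab_groups}. Hence all the inequalities \eqref{eq_ineq} are equalities.
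\end{proof}

\appendix
\section{Numerical data for the exceptional groups}

Table~\ref{tab_m} follows directly from the definition of $m_\ell$. In
Table~\ref{tab_groups}, the second column counts the unipotent families with group
$1,S_2,S_3,S_4,S_5$. The third counts the deficient classes: first the special ones,
then the non-special ones with $A_\Cc=1,S_2,S_3$. Both columns are read from
\cite[\S\S13.1--13.3]{Ca}. The numbers $n_\ell$ are those of Theorem~\ref{thm_count},
and $e_\ell$ is computed from the second column and Table~\ref{tab_m}. Both are listed
for $\ell=2,3$, and also for $\ell=5$ in type $E_8$.

\begin{table}[ht]
\centering
$\begin{array}{|c|ccccc|}
\hline
\Omega&1&S_2&S_3&S_4&S_5\\ \hline
m_2&1&2&6&8&18\\
m_3&1&4&5&18&27\\
m_5&1&4&8&21&34\\ \hline
\end{array}$
\medskip
\caption{The numbers $m_\ell(\Omega)$}\label{tab_m}
\end{table}

\begin{table}[ht]
\centering\footnotesize
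$\begin{array}{|c|c|c|c|c|c|}
\hline
G&\text{families}&\text{deficient}&n_\ell&e_\ell&\sum(n_\ell-e_\ell)\\ \hline
G_2&2,0,1,0,0&0;\ 2,0,0&9,8&8,7&2\\
F_4&8,2,0,1,0&2;\ 3,2,0&28,35&20,34&9\\
E_6,{}^2E_6&14,2,1,0,0&0;\ 4,0,0&27,28&24,27&4\\
E_7&24,9,2,0,0&2;\ 10,0,0&64,72&54,70&12\\
E_8&23,18,4,0,1&7;\ 21,2,1&131,150,162&101,142,161&39\\ \hline
\end{array}$
\medskip
\caption{Families, deficient classes and Brauer characters}\label{tab_groups}
\end{table}

\end{document}
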